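\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[RD-injective or arbitrarily large]{Indecomposable modules over commutative rings: RD-injective or arbitrarily large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a commutative ring either has indecomposable modules of arbitrarily large cardinality, or has only uniserial, countably generated, RD-injective ones. The second case occurs exactly when each Pierce stalk is an artinian valuation ring, a complete discrete valuation domain, or a valuation ring which is an extension of such a domain by its Pr\"ufer module. These are also the commutative rings whose indecomposable modules have local endomorphism rings. This solves the commutative case of a problem of Simson and answers a question of Couchot. The commutative rings without superdecomposable modules are determined too.
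\end{abstract}

\maketitle

A commutative ring is pure semi-simple if and only if it is a finite product of artinian valuation rings \cite{Gri70}, and then its indecomposable modules are cyclic. A complete discrete valuation domain is not pure semi-simple, but Kaplansky was still able to list all its indecomposable modules \cite{Kap69}. We determine all commutative rings for which such a list can exist, that is, for which the isomorphism classes of indecomposable modules form a set.

In \cite{Cou06} Couchot characterized the commutative rings whose simple, or artinian, modules are RD-injective. He then turned to arbitrary indecomposable modules. In \cite{Cou07} he proved that, if all of them have local endomorphism rings, then the ring is clean and arithmetic. In \cite{Cou11} he studied Simson's problem \cite[Problem 3.2]{Sim98}, which asks for the rings whose indecomposable modules are pure-projective or pure-injective. The commutative case was reduced there to the following open question \cite[Question 1]{Cou11}: over which non-noetherian maximal valuation rings is each indecomposable module uniserial? Theorem~\ref{T:main} shows that a mere bound on the cardinality of the indecomposable modules implies all these properties, and it gives the list of rings. The only non-noetherian local rings in the list are self-injective rings of the kind found by Osofsky in \cite{Oso66}.

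Arbitrarily large indecomposable modules were known over cotorsion-free rings, in particular over incomplete discrete valuation domains \cite{DuGo82, CoGo85, GoSh85}, and Fuchs constructed divisible torsion ones over certain valuation domains \cite{Fuc86}. For finite dimensional algebras see \cite{Eno26}. The constructions over cotorsion-free rings depend on the ring being incomplete, so they do not apply to maximal valuation rings. We get round this by using two topologies at once: the diagonal $K\subset K\times K$ takes the place of the inclusion of a field $K$ in its completion. Section~\ref{S:kill} contains a lemma which covers both situations. It is applied to local rings in section~\ref{S:local} and to connected rings in section~\ref{S:conn}. In section~\ref{S:super} we find the commutative rings over which each non-zero module has an indecomposable summand (Theorem~\ref{T:super}).

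Rings are commutative, except for endomorphism rings, the ring denoted by $A$ and its tensor products. Tensor products are taken over $\mathbb{Z}$. A module is \textbf{uniserial} if any two of its submodules are comparable. A \textbf{valuation ring} is a non-zero ring which is uniserial over itself; zero-divisors are allowed. A ring is \textbf{arithmetic} if its localizations at maximal ideals are valuation rings. By a \textbf{DVR} we mean a noetherian valuation domain which is not a field. A module is \textbf{RD-injective} if it is injective relative to the inclusions $M'\subseteq M$ such that $rM\cap M'=rM'$ for each scalar $r$. Such a module is pure-injective, and the converse holds over arithmetic rings (see \cite[Theorem 1.4]{Cou06} and the lines after it).

A ring is \textbf{connected} if it has exactly two idempotents. The \textbf{Pierce spectrum} of $R$ is the Stone space of maximal ideals $\mathfrak{x}$ of its Boolean algebra of idempotents. The rings $R/\mathfrak{x}R$ are the \textbf{Pierce stalks} of $R$, and they are connected \cite{Pie67}. We often use that projective modules over a local ring are free \cite{Kap58}. In particular such a module $X$ is zero if $X=PX$, where $P$ is the maximal ideal.

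\section{Rings with a set of indecomposable modules.}
\label{S:main}

Let $R$ be a valuation ring with principal maximal ideal $Rp$, and let $N=\bigcap_nRp^n$. Each element outside $N$ is the product of a unit and a power of $p$. So either $p$ is nilpotent and $R$ is artinian, or $D=R/N$ is a DVR and $N=pN$. We say that $R$ is \textbf{thin} if $R/N$ is $p$-adically complete and each element of $N$ is annihilated by a power of $p$. Then $N^2=0$. If moreover $R$ is not artinian, $N$ is a divisible uniserial torsion $D$-module. Hence the thin rings are the following ones:
\begin{enumerate}
\item[(I)] the artinian valuation rings, fields included;
\item[(II)] the complete DVRs;
\item[(III)] the valuation rings with an ideal $N$ such that $N^2=0$, $D=R/N$ is a complete DVR and $N\cong K/D$, where $K$ is the field of fractions of $D$.
\end{enumerate}

We will prove the next two theorems.

\begin{theorem}\label{T:main}
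For a commutative ring $R$ the following conditions are equivalent:
\begin{enumerate}
\item The cardinalities of the indecomposable $R$-modules are bounded.
\item Each indecomposable $R$-module is pure-projective or pure-injective.
\item Each indecomposable $R$-module is RD-injective.
\item Each indecomposable $R$-module has a local endomorphism ring.
\item Each indecomposable $R$-module is uniserial.
\item Each indecomposable $R$-module is countably generated.
\item Each Pierce stalk of $R$ is thin.
\end{enumerate}
In this case the indecomposable modules are the non-zero cyclic modules over the stalks, together with $K$ and $K/D$ for each non-artinian stalk.
\end{theorem}

In this paper we call $R$ \textbf{endo-wild} if there is a connected commutative ring $C$ with the following property. For each non-zero ring $A$ whose additive group is free and each cardinal $\kappa$, there exist an $R$-module $M$ with $|M|\geq\kappa$ and a surjective ring homomorphism
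\[\End_R(M)\longrightarrow C\otimes A\]
whose kernel contains no non-zero idempotent. Endomorphism rings do not change when scalars are restricted from a factor ring or a localization. So $R$ is endo-wild as soon as one of its factor rings or localizations is.

\begin{theorem}\label{T:wild}
A commutative ring having a Pierce stalk which is not thin is endo-wild.
\end{theorem}

Theorem~\ref{T:wild} is proved in sections~\ref{S:kill} to~\ref{S:conn}. First we deduce Theorem~\ref{T:main} from it.

\begin{proposition}\label{P:thin}
Over a thin ring $R$, each non-zero module has a non-zero summand which is cyclic or, if $R$ is not artinian, isomorphic to $K$ or $K/D$. All these modules are uniserial and pure-injective.
\end{proposition}
\begin{proof}
This is classical for types (I) and (II): see \cite{Gri70} and \cite[\S16]{Kap69}. Let $R$ be of type (III). We show that $R$ is equal to its injective hull $E$. Since $R$ has an essential simple socle, $\{e\in E\mid Ne=0\}$ is the injective hull over $D$ of a simple module. It contains $N\cong K/D$, so it is equal to $N$. For any $e\in E$, the map $n\mapsto ne$ is therefore an endomorphism of $N$. As $D$ is complete, this map is the multiplication by some $r\in R$. Then $e-r\in N$, whence $e\in R$.

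Let $M\ne0$ be a module. If $NM=0$ we apply the result for $D$. Otherwise $\mathrm{ann}(M)$ is strictly contained in $N$, and $R'=R/\mathrm{ann}(M)$ is again of type (III). An element of $M$ which is not annihilated by the socle of $R'$ generates a copy of $R'$. This copy is injective over $R'$. So it is a summand of $M$, and it is pure-injective over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
$(7)\Rightarrow(3),(5),(6)$. Each idempotent of $R$ acts as $0$ or $1$ on an indecomposable module, which is therefore a module over a stalk. The stalks are local, so they are the localizations of $R$ at its maximal ideals, and $R$ is arithmetic. We conclude by Proposition~\ref{P:thin}, which also gives the last assertion.

$(3)\Rightarrow(2)$ and $(6)\Rightarrow(1)$ are clear. $(3)\Rightarrow(4)$ holds because indecomposable pure-injective modules have local endomorphism rings \cite{ZHZ78}.

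$(2)\Rightarrow(1)$. Up to isomorphism, the indecomposable pure-injective modules form a set \cite{Zie84}. An indecomposable pure-projective module is countably generated by \cite[Theorem 1]{Kap58}.

$(5)\Rightarrow(1)$. A uniserial module is the union of a chain of cyclic submodules, so it has at most $(|R|+\aleph_0)^+$ elements.

$(1)\Rightarrow(7)$ and $(4)\Rightarrow(7)$. If $(7)$ fails we apply Theorem~\ref{T:wild} with $A=\mathbb{Z}[t]$. The ring $C[t]$ is connected and not local. Hence $M$ is indecomposable, $\End_R(M)$ is not local, and $M$ is as large as we wish.
\end{proof}

\section{Elimination of endomorphisms.}
\label{S:kill}

From now on $A$ is a non-zero ring with a fixed $\mathbb{Z}$-basis. We fix an infinite cardinal $\lambda$ with $\lambda^{\aleph_0}=2^\lambda$ and we put $\mu=2^\lambda$. Each strong limit cardinal of cofinality $\omega$ has this property. So we may assume that $\lambda$ exceeds the given cardinal $\kappa$ and the cardinalities of all the rings of scalars we use. Let $I$ be the set of finite sequences in $\lambda$; thus $|I|=\lambda$. If $\eta\in\lambda^{\mathbb{N}}$, then $\eta|n\in I$ denotes its initial segment of length $n$.

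To eliminate endomorphisms one by one in such a cardinal, by adjoining elements supported on branches $\eta$, is a method of Shelah and of Corner, Dugas and G\"obel (see \cite{She75, DuGo82, CoGo85}). We need a form of it in which no completion occurs.

Let $C\subseteq Q$ be commutative rings, and put $S=C\otimes A\subseteq S'=Q\otimes A$. Let $W$ be a left $S'$-module, let $(e_i)_{i\in I}$ be a family in $W$ which is linearly independent over $S'$, and let $F=\bigoplus_iSe_i$. Let $\mathcal{H}$ be a non-empty set of at most $\mu$ endomorphisms of the $Q$-module $W$. An $S$-submodule $G$ of $W$ containing $F$ is \textbf{$\mathcal{H}$-rigid} if each $\varphi\in\mathcal{H}$ with $\varphi(G)\subseteq G$ coincides on $F$ with the multiplication by an element of $S$. An $S'$-submodule $Z$ of $W$ is \textbf{small} if $F\subseteq Z$ and $|Z|<\mu$.

\begin{lemma}\label{L:kill}
Let $\Theta$ be a subset of $Q$ such that $\Theta c\not\subseteq C$ for each $0\ne c\in C$. Assume that, for each small $Z$, a subset $\Gamma(Z)$ of $W$ is given such that:
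\begin{enumerate}
\item[(a)] if $z\in\Gamma(Z)$, $s\in S$ and $\Theta sz\subseteq Sz+Z$, then $sz\in F$;
\item[(b)] for any $\theta\in\Theta$ and $f\in F$ there is $x\in\Gamma(Z)$ with $x+\theta f\in\Gamma(Z)$.
\end{enumerate}
Then $W$ has an $\mathcal{H}$-rigid submodule.
\end{lemma}
\begin{proof}
By taking coordinates in the basis of $A$, we see that $s\in S$ and $\Theta s\subseteq S$ imply $s=0$. By (a), if $z\in\Gamma(Z)$, $s\in S$ and $sz\in Z$, then $sz\in F$.

Write $\mathcal{H}=\{\varphi_\alpha\mid\alpha<\mu\}$. We choose elements $z_\alpha$ by induction. Put $G_\alpha=F+\sum_{\beta<\alpha}Sz_\beta$. Let $Z_\alpha$ be the $S'$-submodule generated by $G_\alpha$, the sets $\varphi_\beta(F)$ with $\beta\leq\alpha$, and the elements $\varphi_\beta(z_\beta)$ with $\beta<\alpha$. It is small because $|Z_\alpha|\leq\lambda+|\alpha|$. If possible, we choose $z_\alpha\in\Gamma(Z_\alpha)$ such that $\varphi_\alpha(z_\alpha)\notin G_\alpha+Sz_\alpha$. Otherwise we put $z_\alpha=0$. Let $G=\bigcup_\alpha G_\alpha$. We have $G_{\beta+1}\cap Z_\beta=G_\beta$ for each $\beta$, and consequently
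\begin{equation}\label{E:trace}
G\cap Z_\alpha=G_\alpha\qquad\text{for each }\alpha<\mu.
\end{equation}

Suppose that $\varphi=\varphi_\alpha$ maps $G$ into $G$. Then $\varphi(z_\alpha)\in G\cap Z_{\alpha+1}=G_{\alpha+1}$. So the choice was not possible at step $\alpha$, which means that $\varphi(z)\in G_\alpha+Sz$ for each $z\in\Gamma(Z_\alpha)$. Let $\theta\in\Theta$ and $f\in F$, and take $x$ as in (b) for $Z_\alpha$. Write $\varphi(x)=g+sx$ and $\varphi(x+\theta f)=g'+s'(x+\theta f)$, with $g,g'\in G_\alpha$ and $s,s'\in S$. Then
\[\theta\varphi(f)=g'-g+(s'-s)x+s'\theta f.\]
It follows that $(s'-s)x$ belongs to $Z_\alpha$, hence to $F$. Therefore
\begin{equation}\label{E:theta}
\theta\varphi(f)\in G+S\theta f\qquad\text{for all }\theta\in\Theta,\ f\in F.
\end{equation}

We claim that $\varphi(f)\in F$. If not, there is $\beta$ such that $\varphi(f)=g+sz_\beta\notin G_\beta$, with $g\in G_\beta$ and $s\in S$. By \eqref{E:trace} and \eqref{E:theta} we have $\theta\varphi(f)\in G_{\beta+1}+S\theta f$ for each $\theta$. Thus $\Theta sz_\beta\subseteq Sz_\beta+Z_\beta$, and (a) gives $sz_\beta\in F$, a contradiction.

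Now \eqref{E:trace} and \eqref{E:theta} give $\theta\varphi(f)\in F+S\theta f$. Take $f=ae_j$ with $a\in S$. Each coordinate $s$ of $\varphi(f)$ of index $\ne j$ satisfies $\Theta s\subseteq S$, so it is zero. Hence we can write $\varphi(e_i)=s_ie_i$ and $\varphi(ae_j)=te_j$. Take $f=e_i+ae_j$ with $i\ne j$. For each $\theta$ there is $s'\in S$ such that $\theta(s_i-s')$ and $\theta(t-s'a)$ belong to $S$. So $\Theta(t-s_ia)\subseteq S$, and $t=s_ia$. The case $a=1$ shows that $s_i$ does not depend on $i$. Thus $\varphi$ acts on $F$ as the multiplication by this element.
\end{proof}

\begin{corollary}\label{C:kill}
Assume that $C$ is a field, that $Q\ne C$ and that $W$ contains $\mu$ elements which are linearly independent over $S'$. Then $W$ has an $\mathcal{H}$-rigid submodule which is free over $S$, with a basis containing $(e_i)_{i\in I}$.
\end{corollary}
\begin{proof}
Let $\Theta=\{\theta\}$, where $\theta\in Q\setminus C$. Let $\Gamma(Z)$ be the set of $z$ such that $tz\notin Z$ for each $0\ne t\in S'$. For such a $z$, the relation $\theta sz\in Sz+Z$ implies $\theta s\in S$, so $s=0$. This gives (a). Since $|Z|<\mu$, one of the given independent elements, say $x$, satisfies $S'x\cap Z=0$. Then $x+Z\subseteq\Gamma(Z)$, which gives (b). The $e_i$ and the non-zero $z_\alpha$ form a basis of the module $G$ constructed above.
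\end{proof}

\section{Local rings.}
\label{S:local}

We show here that a local ring which is not thin is endo-wild. There are four cases.

For the first two, let $D$ be a DVR with maximal ideal $Dp$ and field of fractions $K$, and let $\widehat D$ and $\widehat K$ be the completions. Let $B$ be the free left $(D\otimes A)$-module with basis $(b_i)_{i\in I}$, let $\widehat B$ be its $p$-adic completion, and put $V=\widehat B[1/p]$. The $b_i$ are linearly independent over $\widehat K\otimes A$. So are the $\mu$ elements
\[x_\eta=\sum_np^nb_{\eta|n}\qquad(\eta\in\lambda^{\mathbb{N}}),\]
since finitely many distinct branches have distinct initial segments of each large length. Each $D$-linear map $B\to\widehat B$ extends uniquely to $\widehat B$, and then to a $\widehat K$-linear endomorphism of $V$. Let $\mathcal{E}$ be the set of these endomorphisms. We have $|\mathcal{E}|\leq(\lambda^{\aleph_0})^\lambda=\mu$.

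The first case is contained in \cite{DuGo82, CoGo85}. We include its short proof.

\begin{proposition}\label{P:dvr}
If $D$ is not complete, there is a $D$-module $M$ such that $|M|\geq\lambda$ and $\End_D(M)=D\otimes A$.
\end{proposition}
\begin{proof}
Let $G$ be given by Corollary~\ref{C:kill} for $C=K$, $Q=\widehat K$, $W=V$, $e_i=b_i$ and $\mathcal{H}=\mathcal{E}$. Put $M=G\cap\widehat B$. It is a faithful $(D\otimes A)$-module, and $M=B+p^nM$ for each $n$. Hence a $D$-linear map $M\to\widehat B$ is determined by its restriction to $B$. So each $\varphi\in\End_D(M)$ is induced by an element of $\mathcal{E}$, and this element preserves $G=M[1/p]$. Thus $\varphi$ acts on $B$ as some $s\in K\otimes A$. Since $sb_i\in\widehat B$ we have $s\in D\otimes A$, and $\varphi=s$.
\end{proof}

The next two propositions apply in particular to maximal valuation rings.

\begin{proposition}\label{P:two}
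Let $R$ be a valuation ring with an ideal $N$ such that $N^2=0$, $D=R/N$ is a DVR and $N\cong K$. Then there exist an $R$-module $M$ with $|M|\geq\lambda$ and a surjective ring homomorphism $\End_R(M)\to D\otimes A$ whose kernel has square zero.
\end{proposition}
\begin{proof}
We apply Corollary~\ref{C:kill} to the diagonal $C=K\subset Q=K\times K$, with $W=V\times V$, $e_i=(b_i,b_i)$ and $\mathcal{H}=\mathcal{E}\times\mathcal{E}$. This is possible because the elements $(x_\eta,x_\eta)$ are linearly independent over $S'$. The resulting $K$-vector space $G$ is spanned by each of its $(D\otimes A)$-submodules
\[T=G\cap(\widehat B\times V),\qquad L=G\cap(V\times\widehat B).\]

Let $\psi\in\End_K(G)$ preserve $T$ and $L$. We claim that $\psi\in D\otimes A$. Let $\pi_1,\pi_2:G\to V$ be the projections, and let $\varphi_j\in\mathcal{E}$ extend $b\mapsto\pi_j\psi(b,b)$. The map $\pi_1\psi-\varphi_1\pi_1$ vanishes on $F$ and sends $T$ into $\widehat B$. Since $G=F+p^nT$ for each $n$, it is zero. In the same way $\pi_2\psi=\varphi_2\pi_2$. So $\psi$ is induced by $(\varphi_1,\varphi_2)\in\mathcal{H}$, and it acts on $F$ as some $s\in K\otimes A$. Then $\varphi_1$ and $\varphi_2$ act on $B$ as $s$. It follows that $s\in D\otimes A$ and that $\varphi_1=\varphi_2=s$. The claim is proved.

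We lift $p$ to $R$, where it is not a zero-divisor. Then $N$ is an ideal of $R'=R[1/p]$, $R'/N=K$, and $N=R'q$ for some $q$. Let $H$ be a free $R'$-module with $H/NH=G$. The multiplication by $q$ induces a bijection $G\to NH$. Let $\widetilde T$ be the inverse image of $T$ in $H$, and put
\[M=\widetilde T/qL.\]
Since $N=pN$ we have $N\widetilde T=NH$, whence $M/NM=T$. So each $\varphi\in\End_R(M)$ induces an endomorphism of $T$, which extends to $\psi\in\End_K(G)$. For each $j\geq0$, the element $p^{-j}q$ of $N$ induces a map $M/NM\to M$ which commutes with $\varphi$ and whose kernel is $T\cap p^jL$. Hence $\psi$ preserves $L=\bigcup_jp^{-j}(T\cap p^jL)$, and $\psi\in D\otimes A$.

Conversely, each element of $D\otimes A$ lifts to an endomorphism of $H$, and this lifting preserves $\widetilde T$ and $qL$. So $\varphi\mapsto\psi$ is surjective. Its kernel consists of the maps $M\to NM$, so it has square zero.
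\end{proof}

\begin{proposition}\label{P:idem}
Let $R$ be a valuation ring whose maximal ideal $P$ is generated by non-zero elements $c_0,c_1,\dots$ such that $c_n\in Rc_{n+1}^2$ for each $n$. Then $R$ is endo-wild, with $C=R/P$.
\end{proposition}
\begin{proof}
We put $k=R/P$. The chain $(Rc_n)$ is strictly ascending. After deleting its first two terms we may assume that $c=c_0$ satisfies $c^4\ne0$. As any two ideals are comparable, we get
\begin{equation}\label{E:ann}
(0:c)\subseteq(0:c^2)\subseteq Rc^2.
\end{equation}

\emph{A vector space with two filtrations.} Let now $B$ be the free left $(R\otimes A)$-module with basis $(b_i)_{i\in I}$, and let $V=(B/PB)^{\mathbb{N}}$. Let $V_n$ be the set of sequences in $V$ whose first $n$ terms are zero, and let $\mathcal{E}$ be the set of $k$-linear endomorphisms of $V$ which preserve each $V_n$. Such a map is determined by its action on the spaces $V/V_n$, so $|\mathcal{E}|\leq\mu$. We take $C=k$, $Q=k\times k$, $W=V\times V$ and $\mathcal{H}=\mathcal{E}\times\mathcal{E}$.

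Let $(n_i,w_i)_{i\in I}$ be a list of all pairs $(n,w)$, where $n\geq1$ and $w$ belongs to the standard $(R\otimes A)$-basis of $B^n\times B^n$. We define $\tilde e_i\in B^{\mathbb{N}}\times B^{\mathbb{N}}$ by continuing both components of $w_i$ with $b_i,b_i,\dots$ Let $e_i$ be its image in $W$. By looking at a term of large index we see that the $e_i$ are linearly independent over $S'$. The same holds for the $\mu$ elements of $W$ whose two components are the image of $(b_{\eta|n})_n$.

Let $G$ be given by Corollary~\ref{C:kill}, and put
\[G_n=G\cap(V_n\times V),\qquad G'_n=G\cap(V\times V_n).\]
Each projection maps $F$ onto $V/V_n$. So $G/G_n\cong V/V_n\cong G/G'_n$ and $G=F+G_n=F+G'_n$. Let $u\in\End_k(G)$ preserve all $G_n$ and $G'_n$. By passing to the two inverse limits we see that $u$ is induced by an element of $\mathcal{H}$. So $u-s$ vanishes on $F$ for some $s\in S$. Then $u-s$ maps $G$ into $\bigcap_n(G_n\cap G'_n)=0$. Thus $u\in S=k\otimes A$.

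\emph{The module $M$.} Let $H$ be the free $(R\otimes A)$-module on an $S$-basis of $G$ containing the $e_i$, so that $H/PH=G$. We lift the inclusion $G\subseteq W$ to an $(R\otimes A)$-linear map $H\to B^{\mathbb{N}}\times B^{\mathbb{N}}$ sending $e_i$ to $\tilde e_i$. By truncation we get $\pi_n,\pi'_n:H\to B^n$. Let $H_n$ and $H'_n$ be their kernels; in particular $H_0=H'_0=H$. The map $(\pi_n,\pi'_n)$ is surjective by the choice of the $w_i$. Hence $H=H_n+H'_n$. Since $B^n$ is free, the images of $H_n$ and $H'_n$ in $G$ are $G_n$ and $G'_n$. We put
\[T=\sum_nc_nH_n,\qquad L=\sum_nc_nH'_n,\qquad M=T/c^3L.\]
These are $(R\otimes A)$-modules. We have $cH\subseteq T\cap L$, $T+L=PH$, $c^4M=0$ and $|M|\geq\lambda$.

\emph{Lifting of endomorphisms.} Let $\varphi\in\End_R(M)$. Since $H$ is free over $R$, there is an $R$-linear map $\chi:H\to T$ such that $\chi(x)+c^3L=\varphi(cx+c^3L)$ for each $x$. In particular
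\begin{equation}\label{E:chi}
\chi(t)+c^3L=c\,\varphi(t+c^3L)\qquad\text{for each }t\in T.
\end{equation}
So $\chi(T)\subseteq cT+c^3L=cT$. We also have $c^2\chi(L)\subseteq c^3L$, and \eqref{E:ann} gives $\chi(L)\subseteq cL+c^2H=cL$. Consequently $\chi(PH)\subseteq cPH$.

Each coordinate $r$ of an element of $\chi(H)$, in an $R$-basis of $H$, therefore satisfies $rP\subseteq cP$. Suppose that $r\notin Rc$. Then $c=raa'$ for some $a,a'\in P$, whence $ra\in raP$. This implies $ra=0$ and $c=0$, which is false. So $\chi=c\psi$ for some $\psi\in\End_R(H)$.

By \eqref{E:ann} and \eqref{E:chi}, $\psi$ preserves $T$ and $L$, and $\varphi$ and $\psi$ induce the same endomorphism of $T/c^2H$. By \eqref{E:ann} again, these properties determine $\psi$ up to a map $H\to cH$. They are compatible with sums and products. So $\varphi\mapsto\psi$ defines ring homomorphisms
\[\End_R(M)\longrightarrow\End_R(H/cH)\longrightarrow\End_k(G).\]
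Let $\rho$ be their composition.

\emph{The image of $\rho$.} Let $n\geq1$ and $x\in H_n$. Then $c_n\psi(x)\in T\subseteq c_{n-1}H+H_n$, so $c_n\pi_n\psi(x)\in c_{n-1}B^n$. Since $c_n\notin Rc_{n-1}$, no $R$-coordinate of $\pi_n\psi(x)$ is a unit. Hence $\rho(\varphi)$ preserves $G_n$, and in the same way it preserves $G'_n$. Thus $\rho(\varphi)\in k\otimes A$. Each element of $k\otimes A$ is reached, because $R\otimes A$ acts on $M$.

\emph{The kernel of $\rho$.} Suppose that $\varphi^2=\varphi$ and $\rho(\varphi)=0$. Then $\psi$ induces an idempotent endomorphism of $H/cH$. Its image $X$ is projective over $R/Rc$ and satisfies $X=PX$, so $X=0$. Hence $\psi(H)\subseteq cH$ and $\psi^2(T)\subseteq c^2H$. It follows that $\varphi(M)\subseteq c^2H/c^3L\subseteq cM$. Therefore $\varphi(M)=c\varphi(M)=c^4\varphi(M)=0$.
\end{proof}

The last case rests on the familiar device of encoding a linear operator by two incomparable ring elements (compare \cite{War70, Cou07}).

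\begin{proposition}\label{P:nonval}
A local ring $R$ which is not a valuation ring is endo-wild.
\end{proposition}
\begin{proof}
Let $P$ be the maximal ideal and $k=R/P$. Choose $a,b\in P$ such that $Ra$ and $Rb$ are not comparable. After factoring out $Pa+Pb$, the ideal $J=Ra+Rb$ is a $k$-vector space with basis $a,b$. The DVR $D=k[t]_{(t)}$ is not complete. So Proposition~\ref{P:dvr} gives a $D$-module $X$ with $|X|\geq\lambda$ and $\End_{k[t]}(X)=D\otimes A$.

Let $H$ be a free $R$-module with $H/PH=X$. Then $JH=aX\oplus bX$. We put
\[Y=\{ax+b(tx)\mid x\in X\},\qquad M=H/Y.\]
An endomorphism of $H$ preserves $Y$ if and only if the endomorphism it induces on $X=M/PM$ commutes with $t$. Since $H$ is free, we get a surjective ring homomorphism $\End_R(M)\to D\otimes A$. Let $M'$ be the image of an idempotent of its kernel. Then $M'=PM'$, and $M'/JM'$ is a summand of the free $R/J$-module $H/JH$. So $M'=JM'=JPM'=0$.
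\end{proof}

\begin{lemma}\label{L:red}
If a valuation ring $R$ is not thin, then some factor ring or localization of $R$ satisfies the hypothesis of one of Propositions~\ref{P:dvr}, \ref{P:two} and~\ref{P:idem}.
\end{lemma}
\begin{proof}
First suppose that the localization of $R$ at some prime ideal has a non-principal maximal ideal. We may assume that this localization is $R$ itself. Its maximal ideal $P$ satisfies $P=P^2\ne0$, since any element of $P\setminus P^2$ would generate $P$. So we can choose elements $c_{-1},c_0,c_1,\dots$ of $P$ with $c_{-1}\ne0$ and $c_n\in Rc_{n+1}^2$. They generate a non-zero idempotent ideal $P'$.

If $x,y\notin P'$ then $P'=P'^2\subseteq Rxy$. Since $P'$ is not principal, $xy\notin P'$. So $P'$ is prime. Each $s\notin P'$ divides $c_0$, and $c_0^2\ne0$, whence $sc_0\ne0$. Thus Proposition~\ref{P:idem} applies to $R_{P'}$.

In the remaining case $P=Rp$, and $p$ is not nilpotent. Let $N=\bigcap_nRp^n$, so that $D=R/N$ is a DVR and $R_N=R[1/p]$. If $NR_N=0$, then $D$ is not complete, because $R$ is not thin. Otherwise $NR_N$ is a non-zero principal ideal, so it differs from its square. Then $N/N^2$ is a divisible uniserial $D$-module which is not torsion. Hence it is isomorphic to $K$, and Proposition~\ref{P:two} applies to $R/N^2$.
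\end{proof}

\section{Connected rings.}
\label{S:conn}

A ring is \textbf{Gelfand} if each prime ideal lies in a single maximal ideal. By \cite[Theorem 1.2]{DMO71} the maximal spectrum of such a ring is a compact Hausdorff space and a retract of the prime spectrum.

\begin{proposition}\label{P:conn}
Let $C$ be a connected Gelfand ring with zero Jacobson radical which is not a field. Then there is a $C$-module $G$ such that $|G|\geq\lambda$ and $\End_C(G)=C\otimes A$.
\end{proposition}

We use some standard facts on nonsingular modules \cite{Goo76}. An ideal of the reduced ring $C$ is \textbf{dense} if its annihilator is zero. The injective hull $Q$ of $C$ is a commutative ring, the maximal ring of quotients of $C$, and no non-zero element of $Q$ is annihilated by a dense ideal.

Let $\mathbf{r}=(r_n)$ be an \textbf{orthogonal} sequence in $C$, that is, $r_nr_m=0$ for $n\ne m$. The sum of the ideals $Cr_n$ and of their common annihilator is direct and dense. Hence there is a unique $\theta_{\mathbf{r}}\in Q$ such that
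\begin{equation}\label{E:sum}
u\theta_{\mathbf{r}}=\sum_nur_n\quad\text{whenever $u\in C$ annihilates almost all $r_n$.}
\end{equation}
Let $\Theta$ be the set of these elements $\theta_{\mathbf{r}}$.

\begin{lemma}\label{L:cut}
If $0\ne c\in C$ then $\Theta c\not\subseteq C$.
\end{lemma}
\begin{proof}
The space $X=\mathrm{Max}(C)$ is normal and has at least two points. So there are a proper closed subset $Y$, no point of which contains $c$, and non-empty open sets $U_n\subseteq Y$ such that $\overline{U_n}\subseteq U_{n+1}$ for each $n$. Disjoint closed subsets of $X$ have comaximal ideals. So there is $h_n\in C$ which is congruent to $1$ modulo each point of $\overline{U_n}$ and belongs to each point outside $U_{n+1}$. Then $h_nh_m=h_n$ for $m>n$.

Put $r_0=h_0$ and $r_n=h_n-h_{n-1}$ for $n\geq1$. The sequences $(r_{2n})$ and $(r_{2n+1})$ are orthogonal. Let $\varepsilon$ be the sum of the two corresponding elements of $\Theta$. By \eqref{E:sum} we have $h_n\varepsilon=h_nh_{n+1}=h_n$, and $u\varepsilon=0$ if $u\in C$ annihilates all $h_n$. So $\varepsilon\ne0$, and $\varepsilon^2-\varepsilon$ is annihilated by a dense ideal. Thus $\varepsilon$ is idempotent.

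Let $J$ be the intersection of the points of $Y$. Then $J\ne0$, $J\varepsilon=0$ and $J+Cc=C$. Hence $\varepsilon\ne1$ and $\varepsilon\in Cc\varepsilon$. If $\Theta c\subseteq C$ we get $\varepsilon\in C$, which is impossible since $C$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:conn}]
Let $F=S^{(I)}$, with basis $(e_i)_{i\in I}$. The basis of $A$ identifies $F$ with a free $C$-module $C^{(\Omega)}$, where $|\Omega|=\lambda$. Let $W$ be the set of $w\in Q^\Omega$ such that the ideal $(F:w)$ of $C$ is dense. It is a $Q$-module and an injective hull of $F$ over $C$. Each $C$-linear map $F\to W$ has a unique $C$-linear extension to any submodule between $F$ and $W$, and its extension to $W$ is $Q$-linear. In particular the action of $A$ extends to $W$, which becomes an $S'$-module containing $S'^{(I)}$. The set $\mathcal{H}=\End_C(W)$ has at most $(|Q|^\lambda)^\lambda=\mu$ elements. If $G$ is $\mathcal{H}$-rigid, the extension property gives $\End_C(G)=S$.

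We apply Lemma~\ref{L:kill}, taking for $\Gamma(Z)$ the set of all $z$ for which (a) holds. It remains to check (b). Let $y=\theta_{\mathbf{r}}f$, with $f\in F$. For each $\eta\in\lambda^{\mathbb{N}}$ let $x_\eta=\sum_nr_ne_{\eta|n}$, the sum being taken coordinatewise. It belongs to $W$. For $t\in S'$ we have $tx_\eta=\sum_ntr_ne_{\eta|n}$, since a dense ideal annihilates the difference. If $tr_n\ne0$ for infinitely many $n$, then the element $tx_\eta$ determines $\eta$. As $|Z|<\mu$, we can choose $x=x_\eta$ such that
\begin{equation}\label{E:gen}
t\in S'\text{ and }tx\in Z\quad\Longrightarrow\quad tr_n=0\text{ for almost all }n.
\end{equation}

Let $z$ be $x$ or $x+y$, and let $s\in S$ satisfy $\Theta sz\subseteq Sz+Z$. Since $y\in Z$ we have $\Theta sx\subseteq Sx+Z$. Suppose that a coordinate $c\in C$ of $s$ satisfies $cr_n\ne0$ for all $n$ in an infinite set $\Delta$. For each $n\in\Delta$, Lemma~\ref{L:cut} gives an orthogonal sequence $(u_{nj})_j$ whose associated element $\theta_n$ satisfies $\theta_ncr_n^2\notin C$. The countable family $(r_nu_{nj})_{n,j}$ is orthogonal. Let $\theta\in\Theta$ be its associated element. By \eqref{E:sum}, $\theta r_n-\theta_nr_n^2$ is annihilated by each $u_{nj}$ and by their common annihilator, so it is zero.

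There is $s'\in S$ with $(\theta s-s')x\in Z$. Let $c'$ be the coordinate of $s'$ corresponding to $c$. By \eqref{E:gen} we get $\theta_ncr_n^2=c'r_n\in C$ for almost all $n\in\Delta$, a contradiction. So $sr_n=0$ for almost all $n$. Then $sx\in F$, and $sy\in F$ by \eqref{E:sum}. Hence $x$ and $x+y$ belong to $\Gamma(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wild}]
We may assume that $R$ is connected and not thin. If $R_P$ is not thin for some maximal ideal $P$, we conclude by section~\ref{S:local}. So suppose that each $R_P$ is thin. Then $R$ is not local.

We show that $R$ is Gelfand by a classical argument, also used in \cite[Theorem 2.2]{Cou11}. If it is not, some factor domain of $R$ has two distinct maximal ideals $P_1$ and $P_2$. Its localizations at them are thin domains which are not fields, hence complete DVRs. By the Chinese remainder theorem there is $x\equiv1\pmod{P_1}$ whose valuation at $P_2$ is $1$. Let $\ell$ be a prime number different from the residue characteristic of $P_1$. By Hensel's lemma $x$ is an $\ell$-th power in the field of fractions. This contradicts its valuation at $P_2$.

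So $\mathrm{Max}(R)$ is a retract of $\mathrm{Spec}(R)$, and it is connected. Therefore the factor ring of $R$ by its Jacobson radical is connected, and it satisfies the hypotheses of Proposition~\ref{P:conn}.
\end{proof}

The first assertion of the next corollary answers \cite[Question 1]{Cou11}.

\begin{corollary}
\begin{enumerate}
\item The indecomposable modules over a non-noetherian valuation ring are all uniserial if and only if the ring is of type $\mathrm{(III)}$.
\item A domain which is neither a field nor a complete DVR has arbitrarily large indecomposable modules.
\item A noetherian ring satisfies the conditions of Theorem~\ref{T:main} if and only if it is a finite product of artinian valuation rings and complete DVRs.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite[Theorems 1.3 and 1.4]{Cou11} it is stated that a DVR whose completion has rank $2$ satisfies condition (2) of Theorem~\ref{T:main}. Proposition~\ref{P:dvr} shows that these rings must be removed from the list. In the proof of Theorem 1.3 of that paper, the elements $u$ and $y$ are said to be independent modulo $pV$, but $u-y\in pV$ by construction.
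\end{remark}

\begin{example}
Let $D$ be the ring of $p$-adic integers. The trivial extensions of $D$ by $K/D$ and by $K$ are both maximal valuation rings. The first one is Osofsky's ring \cite{Oso66}. It is thin, and it has countably many indecomposable modules. The second one has a proper class of them, by Proposition~\ref{P:two}.
\end{example}

\section{Superdecomposable modules.}
\label{S:super}

A non-zero module is \textbf{superdecomposable} if it has no indecomposable summand. A topological space is \textbf{scattered} if each non-empty subspace has an isolated point.

\begin{theorem}\label{T:super}
For a commutative ring $R$ the following conditions are equivalent:
\begin{enumerate}
\item There is no superdecomposable $R$-module.
\item Each Pierce stalk of $R$ is thin and the Pierce spectrum of $R$ is scattered.
\end{enumerate}
\end{theorem}

Two lemmas are needed. The first one is due to Puninski \cite{Pun92}; we recall a proof. We use two known facts on primitive positive (pp) formulas.
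\begin{itemize}
\item Each filter of pp formulas in one variable is the pp-type of an element $x$ of a pure-injective module $M$ such that every homomorphism from $M$ which preserves the pp-type of $x$ is injective \cite[Sections 3.2 and 4.3]{Pre09}.
\item The pp-definable subgroups of an indecomposable pure-injective module over a valuation ring form a chain \cite{EkHe95}.
\end{itemize}

\begin{lemma}\label{L:pun}
Each ring $R$ as in Proposition~\ref{P:idem} has a superdecomposable module.
\end{lemma}
\begin{proof}
For a dyadic number $t=\sum_{n\in\Delta}2^{-n}$, where $\Delta$ is a finite set of positive integers, put $a_t=\prod_{n\in\Delta}c_{n+1}$. Then $a_{t'}\in Pa_t$ if $t<t'$. Each $a_t$ divides $c_1$, so no product $a_ta_{t'}$ is zero. For $t\leq t'$ and any module $M$, consider the pp-definable subgroup
\[\Phi_{t,t'}(M)=\{m\in M\mid a_tm=0\}+a_{t'}M.\]
If $t<u<t'$, the class of $a_u$ in the uniserial module $R/Ra_u^2$ belongs to each $\Phi_{v,v}$, but not to $\Phi_{t,t'}$. By taking a product of such modules we get a pp-type which contains each $\Phi_{v,v}$ and no $\Phi_{t,t'}$ with $t<t'$. By Zorn's lemma there is a maximal pp-type with this property. We realize it by $x\in M$ as in the first fact.

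Suppose that $M=M_1\oplus M_2$, with $M_1$ indecomposable, and write $x=x_1+x_2$. The projection onto $M_2$ is not injective, so the pp-type of $x_2$ strictly contains that of $x$. Hence $x_2\in\Phi_{t,t'}(M)$ for some $t<t'$. Take $u$ with $t<u<t'$. Since $x_1\in\Phi_{u,u}(M_1)$, the second fact gives $x_1\in a_uM_1$ or $a_ux_1=0$. So $x$ belongs to $\Phi_{t,u}(M)$ or to $\Phi_{u,t'}(M)$, a contradiction.
\end{proof}

\begin{lemma}\label{L:lift}
Let $H$ be a free module over a local ring with maximal ideal $P$. Then each basis $(x_j)$ of $H/PH$ lifts to a basis of $H$.
\end{lemma}
\begin{proof}
Let $(h_i)$ be a basis of $H$. Each vector of one of the two bases of $H/PH$ involves finitely many vectors of the other. So $H$ is the union of a continuous well-ordered chain, starting at $0$ and with countably generated successive factors, of submodules which are spanned by some of the $h_i$ and whose images in $H/PH$ are spanned by some of the $x_j$. It is enough to treat these factors. So we assume that both bases are countable.

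Suppose that finitely many $x_j$ have been lifted. These liftings and the next $h_i$ lie in a finitely generated summand $H'$ of $H$. Choose a finite set of vectors $x_j$, including the previous ones and the next one, whose span $X$ contains $H'/PH'$. By adjoining liftings of a basis of a complement of $H'/PH'$ in $X$, we enlarge $H'$ to a finitely generated summand $H''$ with $H''/PH''=X$. We lift the new $x_j$ to $H''$. By Nakayama's lemma the liftings chosen so far form a basis of $H''$. Continuing in this way we get a basis of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:super}]
$(2)\Rightarrow(1)$. Let $M\ne0$. The set of points $\mathfrak{x}$ with $M/\mathfrak{x}M\ne0$ is not empty, so it has an isolated point $\mathfrak{x}$. Let $e\notin\mathfrak{x}$ be an idempotent which belongs to all its other points. For each $f\in\mathfrak{x}$ all stalks of $feM$ are zero, so $feM=0$. Hence $eM$ is a non-zero module over $R/\mathfrak{x}R$, and Proposition~\ref{P:thin} applies.

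$(1)\Rightarrow(2)$. If the Pierce spectrum is not scattered, it has a non-empty closed subset without isolated points. Let $R'$ be the factor ring of $R$ by the idempotents which belong to all points of this subset. Idempotents lift modulo an ideal generated by idempotents, so the Boolean algebra of $R'$ has no atom. Hence $R'$ is a superdecomposable module.

Now suppose that a stalk is not thin. By the proof of Theorem~\ref{T:wild} and Lemmas~\ref{L:red} and~\ref{L:pun}, we may assume that $R$ is one of the rings of Propositions~\ref{P:dvr}, \ref{P:two}, \ref{P:conn} and~\ref{P:nonval}. We take for $A$ the ring of locally constant functions from the Cantor set to $\mathbb{Z}$; its additive group is free. For any connected ring $C$, each non-zero idempotent of $C\otimes A$ is the sum of two non-zero orthogonal idempotents. In the first three cases the kernel of the map onto $C\otimes A$ has square zero. So such decompositions lift, and the module is superdecomposable.

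In the last case we keep the notation of the proof of Proposition~\ref{P:nonval}. Let $e$ be a non-zero idempotent of $\End_R(M)$, and let $\psi$ be a lifting of $e$ to $H$. The maps $H\to JH$ form an ideal of square zero which contains $\psi^2-\psi$. So $\psi$ is congruent modulo this ideal to an idempotent $\varepsilon$. The image of $e$ in $D\otimes A$ is not zero, so it is the sum of two non-zero orthogonal idempotents. By Lemma~\ref{L:lift}, applied to the free module $\varepsilon H$, they lift to orthogonal idempotents of $\End_R(H)$ whose sum is $\varepsilon$. These preserve $Y$. Hence $\varepsilon$ induces an idempotent $e'$ of $\End_R(M)$ such that $e'M$ is decomposable. Finally $e-e'$ belongs to the ideal of maps $M\to JM$, whose square is zero. So $eM\cong e'M$, and $M$ is superdecomposable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CoGo85} A.L.S. Corner and R. G\"obel. Prescribing endomorphism algebras, a unified treatment. \emph{Proc. London Math. Soc.} 50 (1985), 447--479.
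\bibitem{Cou06} F. Couchot. RD-flatness and RD-injectivity. \emph{Comm. Algebra} 34 (2006), 3675--3689.
\bibitem{Cou07} F. Couchot. Indecomposable modules and Gelfand rings. \emph{Comm. Algebra} 35 (2007), 231--241.
\bibitem{Cou11} F. Couchot. Rings whose indecomposable modules are pure-projective or pure-injective. arXiv:1108.5707.
\bibitem{DMO71} G. De Marco and A. Orsatti. Commutative rings in which every prime ideal is contained in a unique maximal ideal. \emph{Proc. Amer. Math. Soc.} 30 (1971), 459--466.
\bibitem{DuGo82} M. Dugas and R. G\"obel. Every cotorsion-free algebra is an endomorphism algebra. \emph{Math. Z.} 181 (1982), 451--470.
\bibitem{EkHe95} P.C. Eklof and I. Herzog. Model theory of modules over a serial ring. \emph{Ann. Pure Appl. Logic} 72 (1995), 145--176.
\bibitem{Eno26} H. Enomoto. Representation embeddings and the third Brauer--Thrall conjecture. arXiv:2611.06325.
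\bibitem{Fuc86} L. Fuchs. Arbitrarily large indecomposable divisible torsion modules over certain valuation domains. \emph{Rend. Sem. Mat. Univ. Padova} 76 (1986), 247--254.
\bibitem{GoSh85} R. G\"obel and S. Shelah. Modules over arbitrary domains. \emph{Math. Z.} 188 (1985), 325--337.
\bibitem{Goo76} K.R. Goodearl. \emph{Ring Theory: Nonsingular Rings and Modules}. Marcel Dekker, 1976.
\bibitem{Gri70} P. Griffith. On the decomposition of modules and generalized left uniserial rings. \emph{Math. Ann.} 184 (1970), 300--308.
\bibitem{Kap58} I. Kaplansky. Projective modules. \emph{Ann. of Math.} 68 (1958), 372--377.
\bibitem{Kap69} I. Kaplansky. \emph{Infinite Abelian Groups}, revised edition. University of Michigan Press, 1969.
\bibitem{Oso66} B.L. Osofsky. A generalization of quasi-Frobenius rings. \emph{J. Algebra} 4 (1966), 373--387.
\bibitem{Pie67} R.S. Pierce. \emph{Modules over Commutative Regular Rings}. Mem. Amer. Math. Soc. 70, 1967.
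\bibitem{Pre09} M. Prest. \emph{Purity, Spectra and Localisation}. Cambridge University Press, 2009.
\bibitem{Pun92} G. Puninski. Superdecomposable pure-injective modules over commutative valuation rings. \emph{Algebra and Logic} 31 (1992), 377--386.
\bibitem{She75} S. Shelah. Existence of rigid-like families of abelian $p$-groups. In \emph{Model Theory and Algebra}, Lecture Notes in Math. 498, Springer, 1975, 384--402.
\bibitem{Sim98} D. Simson. Dualities and pure semisimple rings. In \emph{Abelian Groups, Module Theory, and Topology}, Lecture Notes in Pure and Appl. Math. 201, Marcel Dekker, 1998, 381--388.
\bibitem{War70} R.B. Warfield. Decomposability of finitely presented modules. \emph{Proc. Amer. Math. Soc.} 25 (1970), 167--172.
\bibitem{Zie84} M. Ziegler. Model theory of modules. \emph{Ann. Pure Appl. Logic} 26 (1984), 149--213.
\bibitem{ZHZ78} B. Zimmermann-Huisgen and W. Zimmermann. Algebraically compact rings and modules. \emph{Math. Z.} 161 (1978), 81--93.
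\end{thebibliography}

\end{document}
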